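\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof That Block Rewards Must Be Proportional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Papadimitriou, and Roughgarden proved that four axioms force a
blockchain to reward its miners in proportion to their hash rates:
symmetry, strong budget-balance, sybil-proofness, and weak
collusion-proofness. How direct can the proof be? And how many coalitions
does it need to consider? We prove the full theorem in three short steps,
without induction, using one coalition for each value of the total hash
rate. The same argument bounds the distance from proportionality when
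collusion-proofness is dropped, and it extends to real hash rates.
\end{abstract}

\section{Introduction}\label{s:intro}

In Bitcoin~\cite{Nak08}, a miner who supplies a given fraction of the
hashing power can expect the same fraction of the block reward. Chen,
Papadimitriou, and Roughgarden~\cite[Theorem~1]{CPR19} showed that this
{\em proportional rule} is the only one that ignores the miners' names, pays
out the whole reward, gives no miner a reason to pose as several, and lets
no pool with proportional sharing make all of its members strictly better
off. This paper gives a simpler proof of their uniqueness theorem.

\subsection{The Uniqueness Theorem and Its Relatives}

The proof in~\cite{CPR19} is an induction on the number of miners whose
hash rate exceeds~$1$. In the inductive step, each such miner is split into
{\em unit miners}, meaning miners of hash rate~$1$. One argument by
contradiction excludes overpaying this miner, a second excludes underpaying
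it, and a third argument determines the rewards of the miners that had hash
rate~$1$ from the start. Collusion-proofness is needed afresh at every
level of the induction.

Leshno and Strack~\cite{LS20} independently characterized the proportional
rule, using a stronger collusion axiom that bounds the {\em total} reward
of the merging miners. Axioms of this kind have a long history in the
theory of bankruptcy problems (see e.g.~\cite{dF99,JMS07}). Together with
sybil-proofness, such an axiom lets one merge or split a miner's opponents
at will without changing that miner's reward. The weak axiom
of~\cite{CPR19} does not directly permit this, because it promises only
that {\em some} member of a coalition fails to gain. Also close is the work
of Calleja and Llerena~\cite{CL22}, who characterize proportional division
using mergers and splits of identical claimants.

Several of our ingredients come from these works. We take from~\cite{CPR19}
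the ideas of starting at the all-ones configuration, splitting a miner into
unit miners, and applying weak collusion-proofness to a coalition of equals.
Treating a miner's opponents as a single miner is a standard device, and so
is proving only a lower bound and letting budget-balance supply the
equality.\footnote{As we recall it, the proof in~\cite{LS20} uses both
devices: it splits one miner into equal pieces, merges that miner's
opponents, and splits the merged opponent in turn, handling irrational hash
rates by approximation. Its merger involves arbitrary opponents and relies
on the stronger axiom.}
Our contribution is to arrange them so that only one merger takes place,
in the configuration where all rewards are already known.

\subsection{Our Results}

Let $m$ be the total hash rate. The main observation is that, under
sybil-proofness and strong budget-balance, {\em a unit miner does worst when
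it faces a single opponent.} One application of weak collusion-proofness
shows that it earns at least $1/m$ even then. A miner with hash rate~$h_i$
can pose as $h_i$ unit miners, so it earns at least $h_i/m$, and these
amounts exhaust the reward. This gives:
\begin{enumerate}
\item[(1)] A direct proof of the uniqueness theorem of~\cite{CPR19}, under
its original hypotheses and with no appeal to any other result
(Theorem~\ref{t:main}).
\end{enumerate}
The argument has two by-products:
\begin{enumerate}
\item[(2)] Without any collusion axiom, a unit miner's reward against a
single opponent controls the distance from proportionality in every
configuration with the same total hash rate (Corollary~\ref{c:approx}).
\item[(3)] Uniqueness also holds for real hash rates, with no continuity
assumption (Corollary~\ref{c:real}).
\end{enumerate}
We do not revisit the separate results of~\cite{CPR19} on weak
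budget-balance and on attitudes toward risk.

\section{Model}\label{s:model}

\subsection{Allocation Rules}

We use the model of~\cite{CPR19}. A {\em configuration} is a nonempty finite
tuple $\bfh=(h_1,\ldots,h_n)$ of positive integers, the miners' hash rates,
and its {\em total} is $\sum_j h_j$. An {\em allocation rule} $\bfx$
specifies an expected reward $x_i(\bfh)\ge 0$ for each miner~$i$ of each
configuration~$\bfh$. We write $1^m$ for the configuration of $m$ unit
miners.

\subsection{Axioms}

The four axioms keep the labels they have in~\cite{CPR19}. Each is required
of all configurations.
\begin{enumerate}
\item[A1.] \textbf{Symmetry}: Permuting the hash rates permutes the rewards
in the same way.

\item[A2a.] \textbf{Strong budget-balance}: $\sum_i x_i(\bfh)=1$.

\item[A3.] \textbf{Sybil-proofness}: If $\bfh'$ results from $\bfh$ when
miner~$i$ is replaced by a set $S$ of miners with
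$\sum_{j\in S}h'_j\le h_i$, then
\[
\sum_{j\in S}x_j(\bfh')\le x_i(\bfh).
\]

\item[A4c.] \textbf{Weak collusion-proofness (under proportional sharing)}:
If $\bfh'$ results from $\bfh$ when a set $T$ of miners is replaced by one
miner $i^*$ with $h'_{i^*}\le\sum_{j\in T}h_j$, then at least one $i\in T$
has
\[
x_{i^*}(\bfh')\cdot\frac{h_i}{\sum_{j\in T}h_j}\le x_i(\bfh).
\]
\end{enumerate}
By A1, the order in which miners are listed is immaterial. The inequalities
in A3 and A4c hold trivially when one miner is replaced by one miner of the
same hash rate, so splits and mergers of this kind need no separate
treatment.

\subsection{Examples}

\begin{example}[Proportional rule]\label{e:prop}
The rule $x_i(\bfh)=h_i/\sum_j h_j$ clearly satisfies A1 and A2a. A group
with combined hash rate $s>0$, facing opponents with combined hash rate
$r\ge0$, receives $s/(s+r)$ however it is divided into miners. This amount
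is nondecreasing in~$s$, so no replacement allowed in A3 or A4c raises the
group's total reward. This proves A3. It also proves A4c, since the members
of a coalition cannot all gain unless their total rises.
\end{example}

The next example shows that A4c cannot be omitted. It is not used in the
proof of uniqueness.

\begin{example}[Largest-miner rule]\label{e:max}
Divide the reward equally among the miners of maximum hash rate. This rule
satisfies A1 and A2a. For A3, a miner who is the unique largest already
receives everything. Any other miner has an opponent at least as large as
itself, so its strictly smaller sybils receive nothing. The rule violates
A4c: for $m\ge3$, any $m-1$ miners of $1^m$ take the whole reward by merging.
\end{example}

\section{Uniqueness of the Proportional Rule}\label{s:main}

\begin{theorem}[Uniqueness under A1, A2a, A3, A4c~\cite{CPR19}]\label{t:main}
An allocation rule satisfies A1, A2a, A3, and A4c if and only if it is the
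proportional rule.
\end{theorem}

\begin{proof}
Example~\ref{e:prop} gives the ``if'' direction. Conversely, let $\bfx$
satisfy the axioms, and consider the configurations with a fixed total~$m$.
A lone miner receives $1$ by A2a, so we may assume $m\ge2$.

\medskip\noindent
{\em Step 1: The second miner of $(1,m-1)$ receives at most $(m-1)/m$.}
In $1^m$ every miner receives $1/m$, by A1 and A2a. Merging the last $m-1$
miners produces $(1,m-1)$, so A4c gives
\[
x_2(1,m-1)\cdot\frac{1}{m-1}\le\frac1m.
\]

\medskip\noindent
{\em Step 2: A unit miner always receives at least $1/m$.}
Let $j$ be a unit miner in a configuration $\bfg$ with total~$m$. Up to
order, $\bfg$ results from $(1,m-1)$ by splitting the second miner into the
opponents of~$j$. By A2a, A3, and Step~1,
\[
x_j(\bfg)\;=\;1-\sum_{k\ne j}x_k(\bfg)\;\ge\;1-x_2(1,m-1)\;\ge\;\frac1m.
\]

\medskip\noindent
{\em Step 3: Every miner receives its proportional share.}
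Let $\bfh$ have total~$m$. If miner~$i$ splits into $h_i$ unit miners, each
of them receives at least $1/m$ by Step~2. Hence A3 gives
\[
x_i(\bfh)\ge\frac{h_i}{m}\qquad\text{for every }i.
\]
Both sides sum to $1$ over $i$, so all of these inequalities are equalities.
\end{proof}

\section{Beyond the Original Hypotheses}\label{s:beyond}

\subsection{Dropping Collusion-Proofness}

Only Step~1 uses A4c. Without it, the other two steps show that if one
particular reward is nearly proportional, then all rewards with the same
total hash rate are.

\begin{corollary}[Approximate Proportionality under A1, A2a, A3]\label{c:approx}
Let $\bfx$ satisfy A1, A2a, and A3. Fix $m\ge2$ and define $\delta$ by
$x_1(1,m-1)=(1-\delta)/m$. Then $\delta\ge0$, and for every configuration
$\bfh$ with total $m$ and every set $B$ of its miners,
\[
\left|\,\sum_{i\in B}x_i(\bfh)-\sum_{i\in B}\frac{h_i}{m}\,\right|\le\delta.
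\]
\end{corollary}

\begin{proof}
Omitting its last inequality, Step~2 shows that a unit miner always receives
at least $1-x_2(1,m-1)=(1-\delta)/m$. The split in Step~3 then gives
$x_i(\bfh)\ge(1-\delta)h_i/m$ for every~$i$. Summing over all miners yields
$\delta\ge0$. Summing over $B$ shows that $B$ is underpaid by at
most~$\delta$. The same holds for the complement of~$B$, so by A2a the set
$B$ is overpaid by at most~$\delta$.
\end{proof}

The bound is nearly tight for large~$m$. For $\delta\in[0,1]$, mix the rules
of Examples~\ref{e:prop} and~\ref{e:max} with weights $1-\delta$
and~$\delta$. The mixture satisfies A1, A2a, and A3. For $m\ge3$ it has
$x_1(1,m-1)=(1-\delta)/m$, and in the configuration $(2,1,\ldots,1)$ with
total $m$ it overpays the first miner by $\delta(1-2/m)$.

\subsection{The Case of Real Hash Rates}

Step~2 does not need the opponents of the unit miner to have integer hash
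rates. We can therefore handle real hash rates by making the unit small.

\begin{corollary}[Uniqueness with Real Hash Rates]\label{c:real}
Theorem~\ref{t:main} remains true when configurations, in the definition of
a rule and in the axioms, are tuples of positive real numbers.
\end{corollary}

\begin{proof}
Example~\ref{e:prop} applies unchanged. For the converse, fix a
configuration $\bfh$ with total~$m$ and an integer $N\ge2$. Steps~1 and~2,
started from $N$ miners of hash rate $m/N$, show that a miner of hash rate
$m/N$ receives at least $1/N$ in every configuration with total~$m$. Split
miner~$i$ of $\bfh$ into $\lfloor Nh_i/m\rfloor$ such miners, together with
one more miner holding the remainder if it is positive. The total is
still~$m$ and rewards are nonnegative, so A3 gives
\[
x_i(\bfh)\;\ge\;\frac{\lfloor Nh_i/m\rfloor}{N}\;>\;\frac{h_i}{m}-\frac1N.
\]
Letting $N\to\infty$ gives $x_i(\bfh)\ge h_i/m$ for every $i$, and A2a
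forces equality.
\end{proof}

\end{document}
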